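# Chaos, Energy Spreading and Dynamical Disorder

Claude

*Autonomous unpublished manuscript*

### A model solved from the adiabatic threshold to the sudden limit

**Abstract.** Cohen's theory of quantum dissipation predicts classical energy diffusion in driven chaotic systems, by separate non-rigorous arguments for slow and for fast driving. We prove this prediction in a closed random-matrix model that has a classical limit, in both the orthogonal and the unitary class.

In the *first part* we state:
- one formula for the whole spreading profile, and the Kubo formula for its variance, at every velocity above the adiabatic threshold;
- error bounds that reach a power of $t_H/t_{\rm prt}$ beyond the perturbative breaktime $t_{\rm prt}$, where $t_H$ is the Heisenberg time;
- an extension, at fixed velocity and under a non-recurrence condition, to times of order $t_H/\log t_H$.

In the *second part* we give the proofs, which do not expand in the driving.

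In the *third part* we derive:
- the crossover from a Lorentzian core to a Gaussian;
- the onset of detailed quantal-classical correspondence;
- the equivalence of this chaotic bath to dynamical disorder.

We end with what remains open.

## 1. Definition of the problem

A particle runs at unit speed around $N$ loops of unit length that meet at one vertex. With $\hbar=1$, the Hamiltonian on $L^2([0,1];\mathbb C^N)$ is

$$\mathcal H(x)=-i\partial_z+xF,\qquad \psi(0)=Q\,\psi(1).\tag{1}$$

Loop $a$ encloses a flux $xf_a$, so $\dot x$ is an electromotive force. We write $\mathrm{tr}=N^{-1}\mathrm{Tr}$.

*Assumptions:*
- $F=\mathrm{diag}(f_a)$ is fixed and real, with $|f_a|\le1$, $\mathrm{tr}F=0$ and $\nu=\mathrm{tr}F^2>0$.
- $Q$ is drawn **once**, from the circular unitary ensemble (CUE, $\varepsilon=0$) or the circular orthogonal ensemble (COE, $\varepsilon=1$). The average over $Q$ is $\mathbb E$.
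- $x(s)=Vs$ for $0\le s\le t$, and $x(s)$ is constant outside this interval. We put $X=Vt$.
- The initial state is the uniform mixture of $N$ consecutive levels of $\mathcal H(0)$.

The levels solve $e^{-iE}\in\mathrm{spec}(Qe^{-ixF})$, so their mean spacing is $2\pi/N$. Up to numerical factors, the scales of Cohen's lectures [1] are

$$\tau_{\rm cl}=1,\quad t_H=N,\quad t_{\rm prt}=(\nu V^2)^{-1/3},\quad v_{\rm PR}=\sqrt\nu\,V,\quad v_{\rm LZ}=(t_H/t_{\rm prt})^{3/2}.$$

Here $v_{\rm LZ}\sim1$ is the adiabatic threshold, and $v_{\rm PR}\gg1$ is the non-perturbative regime.

The classical particle starts at a uniformly distributed point and picks a new loop $a(s)$ uniformly at each passage through the vertex. Its energy change is $w_{\rm cl}=V\int_0^tf_{a(s)}ds$. The force correlation is $\nu(1-|s|)_+$, so

$$\delta E_{\rm cl}^2=\langle w_{\rm cl}^2\rangle_{\rm cl}=\nu V^2\times\begin{cases}t^2-t^3/3,&t\le1,\\ t-1/3,&t\ge1.\end{cases}$$

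This is ballistic spreading followed by diffusion with the Kubo coefficient $\nu V^2/2$.

## 2. The spreading profile and the main results

Let $w=E_n(X)-E_m(0)$ be distributed according to the transition kernel $P_t(n|m)$, averaged over the initial levels $m$. Put $\delta E^2=\langle w^2\rangle$ and $\chi(\tau)=\langle e^{-iw\tau}\rangle$, with $\tau\ge0$. We compare $\chi$ with

$$\chi_\infty(\tau)=\Big\langle\exp\Big(-i\int_0^\infty[x(s)-x(s-\tau)]\,f_{a(s)}\,ds\Big)\Big\rangle_{\rm cl}.\tag{2}$$

Write $T=1+t+\tau$. The letters $c,C$ denote positive constants.

**Theorem 1 (all velocities).** There are absolute constants such that, for $T\le cN$,

$$|\mathbb E\chi(\tau)-\chi_\infty(\tau)|\le C\eta,\qquad \Big|\frac{\mathbb E\,\delta E^2}{\delta E^2_{\rm cl}}-1\Big|\le C\eta\big|_{\tau=0},\tag{3}$$

where

$$\eta=\frac{T^2}{N^2}\min\{T,\;1+X^2T\}+\varepsilon\frac TN.$$

Moreover $\mathrm{Var}\,\chi(\tau)\le CT^2/N^2$.

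For fixed $\nu$, $\tau\lesssim t$ and $v_{\rm LZ}\gg1$, the error is therefore small whenever

$$t\ll\max\{t_H^{2/3},\ v_{\rm LZ}^{4/15}\,t_{\rm prt}\}.$$

**Theorem 2 (up to the Heisenberg time).** Let $\omega(y)=\mathrm{tr}\,e^{-iyF}$. Suppose that $|\omega(jV)|\le q<1$ for all integers $1\le j\le T$, and that $V\tau\le1$. Then (3) holds for $T\le cN/\log N$ with

$$\eta=T^2/N^2+\varepsilon T/N.$$

The constants depend only on $q$ and $\nu$.

The hypothesis on $\omega$ is generic. Take the $f_a$ independent and uniform on $[-\frac12,\frac12]$, and subtract their mean. For any given $V\ge V_0>0$, Hoeffding's inequality and a union bound give the hypothesis with $q=q(V_0)$, with probability tending to one.

A third theorem, for a quantal particle coupled to the loops, is in Section 11.

## 3. History of the problem

Wilkinson identified the adiabatic and Kubo regimes, and with Austin questioned the Kubo formula at high velocities [2]. Cohen [1] argued for correspondence by an improved perturbation theory when $v_{\rm PR}\ll1$ and $t<t_{\rm prt}$, and semiclassically for very fast driving. He asked for a random-matrix model valid at $v_{\rm PR}\gg1$ (his Section 23), and whether chaos acts as dynamical disorder (his Section 32). Wigner's banded model is not such a model: it violates linear response in that regime [3,4].

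The best later results for driven random matrices come from the Keldysh $\sigma$-model [5]. This is a formal expansion in $v_{\rm LZ}^{-2/3}$, for full Gaussian matrices with no classical limit. Its dephasing factors [5,6] have cubic exponents like the one in (19) below.

The echo form of $\chi$ is standard [7]. The expression (2) is what the dephasing representation [8] suggests. What is new here is the proof of (2) with explicit errors, on all the scales of [1] above the adiabatic threshold.

The closest rigorous work that I know concerns echoes of time-independent deformed Wigner matrices [9]. Its golden-rule estimate has an error $C(t)/N$ with unspecified $C(t)$. General bounds for words in Haar unitaries [10] are limited, as far as I know, to lengths below about $N^{1/2}$. Markovian behaviour of random baths at large dimension is studied in [11].

Quantum graphs and driven rings are established models [12]. The operator $J$ below is a Jucys–Murphy element in differential form; such elements enter Haar integration in [13]. Treating each use of $Q$ as the creation of a quantum is akin to the path recording of [14].

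## 4. Paths and words

Follow the characteristic that starts at $z$. The vertex passages split the time interval $[0,t+\tau]$ into intervals $I_0,\dots,I_k$, with $k\le T$. All but the first and last have unit length. Along the characteristic the wavefunction is multiplied by

$$S_kQS_{k-1}\cdots QS_0,\qquad S_j=e^{-iy_jF},\qquad y_j=\int_{I_j}x(s)\,ds.$$

We call the $S_j$ *junctions*. A *word* of length $k$ is a product $QS_{k-1}Q\cdots S_1Q$ with arbitrary constant unitary junctions. We write $Y_{sr}=QS_{s-1}\cdots S_{r+1}Q$. For matrix functions of $Q$ we use

$$\langle\Psi,\Phi\rangle=\mathbb E\,\mathrm{tr}\,\Psi^\dagger\Phi,\qquad\|\Psi\|^2=\langle\Psi,\Psi\rangle.$$

Let $\mathcal U$ be the driven evolution. Then $\chi(\tau)$ is the mean overlap of $\mathcal Ue^{-i\tau\mathcal H(0)}|m\rangle$ with $e^{-i\tau\mathcal H(X)}\mathcal U|m\rangle$. These are evolutions under the protocols $x(s-\tau)$ and $x(s)$. Call their products $\Psi$ and $\tilde\Psi$. The initial eigenfunctions satisfy $\sum_m\psi_m(z)\psi_m(z)^\dagger=1$, so

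$$\chi(\tau)=\int_0^1dz\,\mathrm{tr}\,\Psi^\dagger\tilde\Psi,\qquad \chi_\infty(\tau)=\int_0^1dz\prod_j\omega(h_j).\tag{4}$$

Here $S_j^\dagger\tilde S_j=e^{-ih_jF}$, with

$$h_j=\int_{I_j}[x(s)-x(s-\tau)]\,ds,\qquad 0\le h_j\le V\min(t,\tau).$$

For the variance set $\tau=0$ and use

$$\mathcal U^\dagger\mathcal H(X)\mathcal U-\mathcal H(0)=V\int_0^t\mathcal U(s)^\dagger F\,\mathcal U(s)\,ds.$$

In the square of this operator, the terms with both times in one interval give $\delta E_{\rm cl}^2$. A pair of intervals $r<s$ gives $2V^2|I_r||I_s|\langle FY_{sr},Y_{sr}F\rangle$. Since $\delta E^2_{\rm cl}\ge\frac23\nu V^2t^2/T$,

$$\Big|\frac{\mathbb E\,\delta E^2}{\delta E_{\rm cl}^2}-1\Big|\le\frac{3T}{2\nu}\sup_Y|\langle FY,YF\rangle|.\tag{5}$$

The supremum is over *ramps* of length at most $T$. These are words whose $y_j$ form an arithmetic progression of step $\pm V$, with any offset.

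By (4), $\chi$ is $2T/\sqrt N$-Lipschitz in $Q$ for the Hilbert–Schmidt metric. Haar measure on $U(N)$ satisfies a logarithmic Sobolev inequality with constant $6/N$ [15]. Hence a $\Lambda$-Lipschitz function has variance at most $C\Lambda^2/N$. This proves the variance bound in Theorem 1; for the COE, write $Q=gg^T$ with $g$ Haar distributed.

## 5. The projection on outgoing states

From now on $1\le k\le N/8$. Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k$ in the entries of $Q$, without complex conjugates, with the $L^2$ norm of the ensemble. Their values lie in $\mathbb C^N\otimes\mathcal K$, where $\mathcal K$ is any Hilbert space. Matrix values correspond to $\mathcal K=\mathbb C^N$. Let $\Pi$ be the orthogonal projection onto $Q\mathcal P_{k-1}$.

The CUE is invariant under $Q\mapsto gQ$, and the COE under $Q\mapsto gQg^T$. The complexified generators are the derivations

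$$D_{ab}Q=E_{ab}Q+\varepsilon\,QE_{ba},$$

where $E_{ab}$ are matrix units. Invariance gives $D_{ab}^\dagger=D_{ba}$. Therefore $J=\sum_{ab}E_{ab}D_{ba}$ is self-adjoint on $\mathcal P_k$.

**Lemma 1.**

(i) $J$ vanishes on $\ker\Pi$. On the range of $\Pi$ its spectrum lies in $[N-2k,N+2k]$.

(ii) If $A=\sum_aE_{aa}\otimes A_a$ is self-adjoint and $\sum_aA_a=0$, then

$$\|\Pi A\Pi\|_{\rm op}\le\frac{2k}{N-2k}\max_a\|A_a\|_{\rm op}.$$

*Proof.* We have $(J\Psi)_i=\sum_bD_{bi}\Psi_b$, and $D_{bi}$ always produces an entry from row $i$ of $Q$. So the range of $J$ lies in $Q\mathcal P_{k-1}$. Being self-adjoint, $J$ vanishes on $\ker\Pi$.

Represent $\Psi\in Q\mathcal P_{k-1}$ by a $\mathcal K$-valued array $\phi$:

$$\Psi_i=\sum Q_{ij}\,Q_{a_1b_1}\cdots Q_{a_{k-1}b_{k-1}}\,\phi(j,a_1,b_1,\dots).$$

Consider $(JA\Psi)_i=\sum_bA_bD_{bi}\Psi_b$ for any block-diagonal $A$. Differentiating the first factor multiplies $\phi$ by $\sum_bA_b+\varepsilon A_j$. Differentiating $Q_{a_rb_r}$ replaces $Q_{ij}Q_{a_rb_r}$ by

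$$A_{a_r}Q_{ib_r}Q_{a_rj}+\varepsilon A_{b_r}Q_{ia_r}Q_{jb_r}.$$

Thus $JA$ acts on arrays as $\sum_bA_b+\mathcal X_A$. The operator $\mathcal X_A$ is a sum of at most $2k$ terms, each a multiplication by blocks of $A$ followed by at most one exchange of indices. Its $\ell^2$ norm is at most $2k\max_a\|A_a\|_{\rm op}$.

Suppose a self-adjoint operator $O$ is represented on arrays by $\tilde O$. The map from arrays to functions has a bounded right inverse, so

$$\|O\|_{\rm op}^n=\|O^n\|_{\rm op}\le{\rm const}\cdot\|\tilde O\|_{\rm op}^n$$

for all $n$. Hence $\|O\|_{\rm op}\le\|\tilde O\|_{\rm op}$.

For (i), apply this to $J-N$, represented by $\mathcal X_1$. For (ii), apply it to $\Pi A=J^{-1}JA$ on the range of $\Pi$, represented by $(N+\mathcal X_1)^{-1}\mathcal X_A$. ∎

For matrix values, the unitary involution $\Theta\Psi(Q)=\Psi(Q^T)^T$ reverses words and transposes their junctions. We write $Y^{\rm rev}=\Theta Y$. Then $\Pi'=\Theta\Pi\Theta$ projects onto $\mathcal P_{k-1}Q$.

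**Lemma 2.** For $\Psi\in\mathcal P_{k-1}Q$ and $\Phi\in Q\mathcal P_{k-1}$,

$$|\langle\Psi,\Phi\rangle|\le\|\Pi\Psi\|\,\|\Pi'\Phi\|+\frac{80\varepsilon}N\|\Psi\|\,\|\Phi\|.$$

*Proof.* Since $\langle\Psi,\Phi\rangle=\langle\Psi,\Pi'\Pi\Phi\rangle$, it suffices to show $\|[\Pi,\Pi']\|_{\rm op}\le80\varepsilon/N$. Put $J'=\Theta J\Theta$.

For the CUE, $J$ is built from left actions and $J'$ from right actions, so they commute.

For the COE, $J'\Psi=\sum_{cd}(D_{dc}\Psi)E_{dc}$. The relation $[D_{ba},D_{dc}]=\delta_{bc}D_{da}-\delta_{ad}D_{bc}$ gives

$$[J,J']\Psi=(J-J')\Psi^T.$$

This commutator has norm at most $5N/4$, because $0\le J,J'\le5N/4$.

Write $\Pi$ as the resolvent integral of $J$ over the circle of centre $N$ and radius $N/2$. The circle stays at distance at least $N/4$ from the spectrum. Hence $\|[\Pi,O]\|_{\rm op}\le(8/N)\|[J,O]\|_{\rm op}$ for every $O$, and likewise for $\Pi'$. Two applications give $80/N$. ∎

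## 6. Traces and leakage

Let $f$ be a linear combination of traces of products, each containing $u\le N/8$ factors $Q$. Each trace can be written as $\mathrm{Tr}(QG_\alpha)$ in $u$ ways, by rotating one factor $Q$ to the front. Extend $G_1,\dots,G_u$ linearly to $f$.

**Lemma 3.** $\displaystyle\mathbb E|f|^2\le\frac3u\Big\|\sum_\alpha G_\alpha\Big\|^2\le3u\max_\alpha\|G_\alpha\|^2.$

*Proof.* Differentiation gives $J(f1)=\sum_\alpha Q(G_\alpha+\varepsilon G_\alpha^T)$. Therefore

$$\langle f1,J(f1)\rangle=\frac{(1+\varepsilon)u}N\,\mathbb E|f|^2,\qquad\|J(f1)\|\le(1+\varepsilon)\Big\|\sum_\alpha G_\alpha\Big\|.$$

Now use $J^2\ge(N-2u)J$. ∎

For a word $Y=QS_{k-1}\cdots S_1Q$, let $Y_u$ be its leftmost subword of length $u$. For a traceless constant matrix $A$, define the *leakage*

$$\kappa(A,Y)=\max_{u\le k}\|\Pi AY_u\|.$$

This is a seminorm in $A$. For traceless $A,B$ and words of equal length, Lemma 2 gives

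$$|\langle AY,\tilde YB\rangle|\le\kappa(A,Y)\,\kappa(B^T,\tilde Y^{\rm rev})+\frac{80\varepsilon}N\|A\|\|B\|.\tag{6}$$

**Lemma 4.** With $K_u=\mathbb E|\mathrm{Tr}(AY_uS_{k-u})|^2$,

$$\kappa(A,Y)^2\le\frac C{N^2}\Big(k\|A\|^2+\sum_{u=1}^{k-1}K_u\Big).\tag{7}$$

In particular, for every word,

$$\kappa(A,Y)\le C\|A\|\,k/N.\tag{8}$$

*Proof.* Each way of writing a product as $GQG'$ contributes $(\mathrm{Tr}\,G)\,QG'+\varepsilon\,QG^TG'$ to its image under $J$. For the product $AY$, the factor $G'$ is unitary, and the leftmost cut has $\mathrm{Tr}\,G=\mathrm{Tr}A=0$. Hence

$$\langle AY,JAY\rangle=\frac1N\sum_{u=1}^{k-1}K_u+\varepsilon\sum_{u=1}^k\langle AY_u,(AY_u)^T\rangle.$$

The left side is at least $\frac34N\|\Pi AY\|^2$. For the COE, Lemma 2 bounds each term of the last sum by $\kappa^2+80\|A\|^2/N$.

Apply this to every $Y_u$, maximize, and absorb $k\kappa^2\le N\kappa^2/8$. This proves (7). Lemma 3 gives $K_u\le3u\|A\|^2$, which proves (8). ∎

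## 7. The two-ended expansion

Take $\Psi=S_kQ\cdots QS_0$ and $\tilde\Psi=\tilde S_kQ\cdots Q\tilde S_0$ with arbitrary unitary junctions. Define

$$\omega_j=\mathrm{tr}\,S_j^\dagger\tilde S_j,\qquad A_j=S_j^\dagger\tilde S_j-\omega_j,\qquad B_j=\tilde S_jS_j^\dagger-\omega_j.$$

Then the following identity is exact:

$$\langle\Psi,\tilde\Psi\rangle=\prod_j\omega_j+\sum_{0\le r<s\le k}\Big(\prod_{i<r}\omega_i\prod_{i>s}\omega_i\Big)\langle A_s^\dagger Y_{sr},\tilde Y_{sr}B_r\rangle.\tag{9}$$

To obtain it, insert $S_k^\dagger\tilde S_k=\omega_k+A_k$. In the scalar term the adjacent $Q^\dagger Q$ cancels, and we repeat. Once some $A_s$ has been chosen, do the same from the other end, using cyclicity of the trace. The term in which no $B_r$ is chosen is proportional to $\mathrm{tr}A_s=0$.

Put $p_s=\prod_{i>s}|\omega_i|$ and $p'_r=\prod_{i<r}|\omega_i|$. Since $\|A_s\|^2=1-|\omega_s|^2$, the sum $\sum_sp_s^2\|A_s\|^2$ telescopes and is at most $1$. Therefore

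$$\sum_{s\ge1}p_s\|A_s\|\le\sqrt k,\qquad\sum_{r<k}p'_r\|B_r\|\le\sqrt k.\tag{10}$$

From (6) and (9),

$$\Big|\langle\Psi,\tilde\Psi\rangle-\prod_j\omega_j\Big|\le LL'+80\varepsilon\frac kN,\tag{11}$$

where

$$L=\sum_{s\ge1}p_s\,\kappa(A_s^\dagger,Y_{s0}),\qquad L'=\sum_{r<k}p_r'\,\kappa(B_r^T,\tilde Y_{kr}^{\rm rev}).$$

By (8) and (10), $L,L'\le Ck^{3/2}/N$. So for **any** two sequences of unitaries the error in (11) is at most $C(k^3/N^2+\varepsilon k/N)$. Together with (4)–(6) and (8), this proves Theorem 1 with the first entry of the minimum.

## 8. Slow velocities

To reach the adiabatic threshold we need a better bound on $K_u$ for $A=F$. It comes from shifting the protocol by one step.

Let $Y=QS_{s-1}\cdots S_1Q$ with $S_j=e^{-iy_jF}$, and choose an auxiliary value $y_s$. For $r=s-u$, put $Z=QS_{s-1}\cdots QS_r$. Let $Z^+$ be the same product with each $y_j$ replaced by $y_{j+1}$. Cyclicity gives

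$$\mathrm{Tr}Z^+-\mathrm{Tr}Z=\mathrm{Tr}[Y_u(S_s-S_r)].$$

With $d=y_s-y_r$, we have $S_s-S_r=S_r(-idF+R)$, where $\|R\|\le\sqrt\nu\,d^2/2$.

Let $\zeta$ be the largest value of $\|Z_1^+-Z_1\|$ over products $Z_1$ of consecutive factors $QS_j$ of $Z$. Every rotation of $Z$ is a product of two such unitary pieces, so it changes by at most $2\zeta$. Apply Lemma 3 to $\mathrm{Tr}Z^+-\mathrm{Tr}Z$ and to $\mathrm{Tr}(Y_uS_rR)$. The result is

$$K_u\le Cu\,(\zeta^2/d^2+\nu d^2).\tag{12}$$

**Ramps.** Let $\kappa_k$ be the supremum of $\kappa(F,Y)$ over ramps of length at most $k$. For a piece $Z_1$ with $n\le k$ factors, the shift changes the offset of the $y_j$ by $\pm V$.

The derivative of $Z_1$ with respect to the offset is a sum of $n$ insertions of $-iF$. Each has squared norm $\nu$, and (6) bounds their mutual overlaps by $\kappa_k^2+80\nu/N$. Hence

$$\|Z_1^+-Z_1\|^2\le V^2n\,(11\nu+k\kappa_k^2).\tag{13}$$

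Continue the progression to define $y_s$, so that $|d|=Vu$. Then (12) gives $K_u\le C(\nu+k\kappa_k^2+\nu V^2k^3)$. Insert this in (7). For $k\le cN$ the term containing $\kappa_k^2$ can be absorbed, leaving

$$\kappa_k^2\le C\nu\,\frac k{N^2}\,(1+V^2k^3).\tag{14}$$

By continuity this also holds for $V=0$.

In (5), a word of length $k\ge2$ occurs only if $t\ge1$, and then $V^2k^3\le4X^2T$. For $k=1$ use (8). Thus (5), (6) and (14) complete the proof of the second inequality in (3).

**The delayed protocol.** For the first inequality we may assume $X\le1$ and $XT^{3/2}\le N$. Otherwise Section 7 suffices, or $\eta>1$.

Let $I_{j_0}$ contain the time $\tau$. The junctions of $\Psi$ have $y_j=0$ for $j<j_0$, and form a ramp for $j>j_0$. The two increments in between lie in $[0,V]$. With $l=s-j_0$, we claim that

$$\kappa(F,Y_{s0})\le C\sqrt\nu\,\frac TN\,(X+g_s),\qquad g_s=\begin{cases}l^{-1/2},&l\ge1,\\T^{-1/2},&l\le0.\end{cases}\tag{15}$$

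For $l\le0$ this is (14) at $V=0$. For $1\le l\le3$ it is (8).

For $l\ge4$ we have $Vl\le2X$, so (14) and our assumptions give $l\kappa_l^2\le C\nu$. Define $y_s$ by continuing the ramp. There are two cases in (12).

- If $r>j_0$, then $d=Vu$, and (13) gives $\zeta^2\le C\nu V^2u$.
- If $r\le j_0$, then $Vl/2\le d\le4X$. The shift leaves the flat part unchanged, and changes each of two junctions by at most $V\sqrt\nu$. It acts on the remaining ramp as in (13). So $\zeta^2\le C\nu V^2l$.

In both cases $K_u\le C\nu T(1/l+X^2)$, and (7) proves (15).

Since $h_s\le X\le1$, we can write $A_s^\dagger=ih_sF+R_s$, with $R_s$ traceless and $\|R_s\|\le\sqrt\nu\,h_s^2/2$. In particular,

$$\sqrt\nu\,h_s\le2\|A_s\|.\tag{16}$$

Use (15) for $F$ and (8) for $R_s$. Then

$$L\le\frac{CT}N\sum_sp_s\sqrt\nu\,h_s\,(X+g_s)\le\frac{CXT^{3/2}}N.$$

The term with $X$ is bounded by (10) and (16). The term with $g_s$ is bounded by $h_s\le X$ and $\sum_sg_s\le3\sqrt T$.

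Time reflection turns $x(s)$ into $X-x(s-\tau)$. The argument for (15) is unaffected by the offset or sign of the $y_j$, so the same bound holds for $L'$. Now (11) completes the proof of Theorem 1. ∎

The term $T^2/N^2$ cannot be improved uniformly in $V$. For the CUE, conjugation invariance and $\mathbb E|\mathrm{Tr}\,Q^u|^2=u$ give

$$\langle FQ^u,Q^uF\rangle=\nu\,\frac{u-1}{N^2-1}\qquad(u\le N).$$

As $V\to0$, the relative deviation from $\delta E_{\rm cl}^2$ is therefore about $t^2/3N^2$ for $1\ll t\le N$.

## 9. Up to the Heisenberg time

We now prove Theorem 2. Constants may depend on $q$ and $\nu$.

Fix $k\le T$. Call a word of length at most $k$ *$m$-separated* if, apart from at most $m$ exceptional junctions, any two of its junctions satisfy $|\mathrm{tr}\,S_i^\dagger S_j|\le q$. Subwords and reversals inherit this property. Let

$$\mu_m=k\sup\kappa(A,Y)^2\le k,$$

where the supremum is over such words and traceless $A$ with $\|A\|_{\rm op}\le1$.

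Every square matrix of operator norm at most one is the mean of two unitaries, by its singular value decomposition. To bound $K_u$ it therefore suffices to consider $\mathrm{Tr}(Y_uE)$ with $E$ unitary. Its cyclic list of $u$ junctions has at most $m+1$ exceptional members.

Compare two different rotations $G_\alpha,G_{\alpha'}$ by means of (9). All but $2m+2$ of the numbers $\omega_j$ have modulus at most $q$. Hence

$$\sum_sp_s,\ \sum_rp_r'\ \le\ 2m+2+\frac1{1-q}.$$

All words appearing in (9) are $(m+1)$-separated, and $\|A_s\|_{\rm op},\|B_r\|_{\rm op}\le2$. By (6),

$$|\langle G_\alpha,G_{\alpha'}\rangle|\le q^{(u-2m-2)_+}+C(m+1)^2\Big(\frac{\mu_{m+1}}k+\frac1N\Big).$$

The first inequality of Lemma 3 now gives $K_u\le C(m+1)^2(1+\mu_{m+1})$. Then (7) gives

$$\mu_m\le C\,\frac{k^2}{N^2}\,(m+1)^2\,(1+\mu_{m+1}).\tag{17}$$

Let $m_0$ be bounded and $k\le cN/\log N$. The prefactor in (17) is at most $\frac12$ for all $m\le m_0+1+\lceil\log_2k\rceil$. Starting from the trivial bound at the top of this range and descending, we get $\mu_{m_0+1}\le2$. One more step gives

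$$\kappa(A,Y)\le C\|A\|_{\rm op}\sqrt k/N\tag{18}$$

for every $m_0$-separated word.

Ramps are $0$-separated by hypothesis. So (5), (6) and (18) prove the statement about $\delta E^2$.

Next, $1-q\le|1-\omega(V)|\le V^2/2$, so $\tau\le1/V$ is bounded in terms of $q$. The words in (11) therefore have a bounded number of exceptional junctions. Also $h_s\le V\tau\le1$, so (16) gives $\|A_s\|_{\rm op}\le2h_s\le C\|A_s\|$, and likewise for $B_r$. By (10) and (18), $L,L'\le CT/N$. Inserting this in (11) proves Theorem 2. ∎

## 10. The regimes of energy spreading

Two estimates describe $\chi_\infty$. Let $\tau_<=\min(t,\tau)$ and $\tau_>=\max(t,\tau)$. The first estimate is

$$\Big|\chi_\infty(\tau)-\exp\Big[-\frac{\nu V^2}2\Big(\tau_<^2\tau_>-\frac{\tau_<^3}3\Big)\Big]\Big|\le CV\tau_<.\tag{19}$$

To prove it we may assume that $h=V\tau_<$ is small. Then $\log\omega(h_j)=-\frac\nu2h_j^2\,(1+O(h))$. The function $x(s)-x(s-\tau)$ is a trapezoid of height $h$ and total variation $2h$. So $\sum_jh_j^2$ differs by $O(h^2)$ from the integral of its square, which is $V^2(\tau_<^2\tau_>-\tau_<^3/3)$. This gives (19).

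For the second estimate, note that the phase in (2) equals $\int_0^\tau w_\sigma\,d\sigma$, where $w_\sigma=V\int_\sigma^{t+\sigma}f_{a(s)}ds$. The triangular force correlation gives

$$\langle(w_\sigma-w_0)^2\rangle_{\rm cl}\le4\nu V^2\sigma\min(1,t^2)\le\frac{6\,\delta E_{\rm cl}^2\,\sigma}{\max(t,1)}.$$

With $\lambda=\delta E_{\rm cl}\max(t,1)$, it follows that

$$\big|\chi_\infty(\theta/\delta E_{\rm cl})-\langle e^{-i\theta w_{\rm cl}/\delta E_{\rm cl}}\rangle_{\rm cl}\big|\le C\theta^{3/2}\lambda^{-1/2}.\tag{20}$$

For $t\ge1$, $\lambda$ is of order $(t/t_{\rm prt})^{3/2}$. For $t\le1$ it is of order $\sqrt\nu X$. Thus $\lambda\sim1$ is where perturbation theory ends in [1], for both slow and fast driving.

Now let $N\to\infty$ with $\nu$ bounded below. By the variance bound in Theorem 1, the following limit laws hold in probability for a single $Q$.

**The Lorentzian core.** Let $\lambda\to0$, and let $\Gamma=\nu X^2$ satisfy $N\Gamma\to\infty$. At $\tau=\theta/\Gamma$ we have $\eta\to0$, and (19) tends to $e^{-\theta/2}$. So $w/\Gamma$ is asymptotically Lorentzian with full width $1$. Since $\Gamma/\delta E_{\rm cl}\to0$, detailed correspondence fails, although $\mathbb E\,\delta E^2$ is classical.

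**The crossover.** Let $t=\theta_0t_{\rm prt}$ with $1\ll t_{\rm prt}\ll t_H$. This covers the whole regime $v_{\rm PR}\ll1\ll v_{\rm LZ}$. The characteristic function of $w\,t_{\rm prt}$ tends to

$$\begin{cases}\exp[-\frac12(\theta_0\theta^2-|\theta|^3/3)],&|\theta|\le\theta_0,\\[2pt]\exp[-\frac12(\theta_0^2|\theta|-\theta_0^3/3)],&|\theta|\ge\theta_0.\end{cases}$$

This law is independent of $F$ and of the symmetry class. It is the second crossover predicted in [1]. Here $\eta$ is of order $v_{\rm LZ}^{-2/3}$ for the COE and $v_{\rm LZ}^{-4/3}$ for the CUE, which are the one-loop and two-loop orders of [5].

**Detailed correspondence.** Let $\lambda\to\infty$, with $\eta\to0$ in either theorem. By (20), the quantal and classical laws of $w/\delta E_{\rm cl}$ merge. If also $t\to\infty$, the common limit is the standard Gaussian, by the central limit theorem for $w_{\rm cl}$.

There is thus no gap in this model between the perturbative and the classical descriptions. For $v_{\rm PR}\gg1$ it shows true ballistic spreading followed by diffusion, as requested in [1].

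## 11. Quantal Brownian motion

Replace the external drive by a quantal particle with Hilbert space $\mathcal K$ and any self-adjoint Hamiltonian $\mathcal H_0$:

$$\mathcal H=\mathcal H_0-i\partial_z+\sum_aE_{aa}\otimes U_a,\qquad\|U_a\|_{\rm op}\le g.$$

For example, the $U_a(\mathbf x)$ may be $N$ samples of a bounded disordered potential.

Start from any product state that does not depend on $Q$, and let $\rho(t)$ be the reduced state of the particle. Let $\rho_{\rm dis}(t)$ be its averaged state under the dynamical disorder $\mathcal H_0+U_{a(s)}$. The initial point of the classical path is distributed according to the initial position density of the bath.

**Theorem 3.** For $1+t\le N/8$,

$$\|\mathbb E\rho(t)-\rho_{\rm dis}(t)\|_1\le C\min(1,g)\,\frac{(1+t)^2}N.$$

The constant is absolute. In particular it does not depend on $\mathcal H_0$ or on $\dim\mathcal K$.

*Proof.* By linearity take a pure state $\varphi\otimes\xi$, and fix $z$. Put

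$$S_{j,a}=e^{-i|I_j|(\mathcal H_0+U_a)},\qquad S_j=\sum_aE_{aa}\otimes S_{j,a}.$$

Along the characteristic, $\psi_0=S_0(\varphi(z)\otimes\xi)$ and $\psi_j=S_jQ\psi_{j-1}$.

For a particle observable $O$ with $\|O\|_{\rm op}\le1$, define

$$O_k=O,\qquad O_{j-1}=\frac1N\sum_aS_{j,a}^\dagger O_jS_{j,a}.$$

Since $O_{j-1}$ commutes with $Q$,

$$\langle\psi_j,O_j\psi_j\rangle-\langle\psi_{j-1},O_{j-1}\psi_{j-1}\rangle=\langle Q\psi_{j-1},AQ\psi_{j-1}\rangle,$$

where $A$ has the blocks $A_a=S_{j,a}^\dagger O_jS_{j,a}-O_{j-1}$. These blocks sum to zero and have norm at most $\min(2,4g)$. Lemma 1(ii) bounds the averaged right side by $C\min(1,g)\,(k/N)\,|\varphi(z)|^2$.

Sum over $j$ and integrate over $z$. The integral of $\langle\psi_0,O_0\psi_0\rangle$ is exactly $\mathrm{Tr}\,O\rho_{\rm dis}(t)$. ∎

For weak coupling, at times $t\sim g^{-2}$, the error is $O(t^{3/2}/N)$. If only a small fraction of the loops has $U_a\ne0$, then $\rho_{\rm dis}$ contains an unscattered component that decays at the collision rate. This accounts, within the model, for the coincidence of dephasing and collision times noted at the end of [1].

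## 12. The open questions

The theorems concern the model (1). They do not prove correspondence for a general smooth chaotic Hamiltonian. In particular, the model has no curved energy surfaces, so it does not test the $\hbar^{2/3}$ scale of [1].

Its density of states is constant and its force is independent of energy, so the single-particle friction vanishes. What is established is the diffusion step of the fluctuation-dissipation argument, and the noise part of the equivalence between chaos and disorder. That disorder need not be Gaussian.

Finally, nothing is proved in the adiabatic regime or for $t\gtrsim t_H$. The expectation in [1] that driving suppresses recurrences beyond the Heisenberg time remains open for this model. A proof would need an estimate of (6) beyond the Cauchy–Schwarz inequality, and control of $J$ at degrees larger than $N$.
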